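\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DT}{\Delta_T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\MSb}{\overline{\mathrm{MS}}}

\title{The double transverse-spin asymmetry in Drell--Yan production beyond NNLO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive two all-order results for the transversely polarized Drell--Yan
process, both differential in rapidity. We obtain in closed form the difference
between the polarized and unpolarized coefficient functions at order
$e_q^2\alpha_s^n n_f^{n-1}$, for every $n$. In full QCD we show that the two
$q\bar q$ coefficient functions agree at every order through next-to-leading
power in the threshold expansion. The first result also gives the leading
renormalon of the asymmetry. For the $N$th moment of the mass distribution it is
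proportional to $\Lambda^2/[(N+1)M^2]$, whereas that of each cross-section grows
as $N^2\Lambda^2/M^2$.
\end{abstract}

\section{Introduction}

The aim of this paper is to establish, to all orders in $\alpha_s$, how far QCD
corrections cancel in the Drell--Yan double transverse-spin asymmetry $A_{TT}$.
Guzzi \emph{et al.}~\cite{Guzzi} found numerically that NLO corrections hardly
change the large asymmetry expected in $p\bar p$ collisions at GSI energies, and
the NNLO mass distribution has just been computed~\cite{NNLO}. We give analytic
results which hold at N$^3$LO and beyond and need no model of the parton
densities.

\section{Coefficient functions for the asymmetry}

Consider a lepton pair of mass $M$ and rapidity $y$, produced through a virtual
photon. Let $\varphi$ be the azimuth of one lepton about the beam, measured in the
collision frame from the spin axis. For parallel and antiparallel spins,
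collinear factorization gives
\begin{multline}
\frac{\dd\sigma}{\dd M^2\,\dd y\,\dd\varphi}
=\frac{\alpha^2}{9sM^2}\sum_{i,j}\int\frac{\dd x_1}{x_1}\frac{\dd x_2}{x_2}
\Big[2f_i(x_1)f_j(x_2)\,C_{ij}(z_1,z_2)\\
\pm\cos2\varphi\;\DT f_i(x_1)\DT f_j(x_2)\,\DT C_{ij}(z_1,z_2)\Big],
\label{fact}
\end{multline}
where $\DT f$ are the transversity densities~\cite{RS}, $z_i=\xi_i/x_i$ and
$\xi_{1,2}=Me^{\pm y}/\sqrt s$. We use the $\MSb$ scheme with $n_f$ massless
flavours, set both scales to $M$ and write $a=\alpha_s(M)/4\pi$.

Let $C=C_{q\bar q}/e_q^2$ and $\DT C=\DT C_{q\bar q}/e_q^2$. We work with the
moments
\begin{equation}
C(N_1,N_2)=\int_0^1\dd z_1\,\dd z_2\,z_1^{N_1-1}z_2^{N_2-1}\,C(z_1,z_2),
\qquad N\equiv\tfrac12(N_1+N_2),
\end{equation}
which equal $1$ at LO. The case $N_1=N_2$ is the integral over rapidity, with $N$
conjugate to $z=z_1z_2$. For the annihilation of one valence flavour in $p\bar p$
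collisions, the ratio of the $\xi_{1,2}$ moments of the two terms of
$s\,\dd\sigma$ is
\begin{equation}
A_{TT}(N_1,N_2)=\tfrac12\cos2\varphi\;
\frac{\DT q(N_1)\,\DT q(N_2)}{q(N_1)\,q(N_2)}\;
\frac{\DT C(N_1,N_2)}{C(N_1,N_2)}\,.
\label{att}
\end{equation}
The unpolarized mass distribution, gluon channels included, is known at
N$^3$LO~\cite{DDM}. What is needed is therefore $\DT C-C$.

At NLO, $\DT C$ is known with its rapidity dependence~\cite{VW,V,MSSV}. Shimizu
\emph{et al.}~\cite{SSVY} resummed its threshold logarithms to NLL accuracy,
using the spin independence of soft gluons, which gives $\DT C-C=O(N^{-1})$ up to
logarithms. They modelled the power corrections by a cut-off. The NNLO result of
Palma Conte, de Florian and Volonnino~\cite{NNLO} is integrated over rapidity and
is partly semi-numerical; they verified that its soft-virtual part is the
unpolarized one. For unpolarized beams, renormalons were studied with a massive
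gluon in Refs.~\cite{BB,DMW,Das}, whose method we borrow. They indicate
corrections of order $N^2\Lambda^2/M^2$, which are large at the masses accessible
with antiprotons.

In Secs.~\ref{offshell} and~\ref{sum} we calculate all the terms
$e_q^2a^nn_f^{n-1}$ of $\DT C_{q\bar q}-C_{q\bar q}$ for arbitrary $N_1,N_2$. The
result is Eq.~(\ref{main}), and Sec.~\ref{power} gives its renormalons. In
Sec.~\ref{thr} we show that at each order of full QCD, for some power $k$,
\begin{equation}
\DT C(N_1,N_2)-C(N_1,N_2)=O\!\left(N^{-2}\ln^kN\right),
\qquad N\to\infty,\quad N_1/N_2\ \text{fixed}.
\label{nlp}
\end{equation}

\section{Dilepton production with an off-shell gluon}
\label{offshell}

The terms $e_q^2a^nn_f^{n-1}$ come from the NLO graphs with $n-1$ quark loops
inserted in the gluon line. A dispersion relation reduces them to NLO graphs with
a gluon of mass $\lambda$. The virtual graphs multiply the Born vertex by a form
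factor and cancel in $\DT C-C$. We thus need only the process
$q(p_1)\,\bar q(p_2)\to\gamma^*(q)\,g^*(k)$. Define
\begin{equation}
t=-\frac{(p_1-k)^2}{M^2},\quad u=-\frac{(p_2-k)^2}{M^2},\quad
\eta=\frac{\lambda^2}{M^2},\quad \rho=\frac{q_T^2}{M^2},\quad v=\frac{\eta}{tu}.
\end{equation}
The physical region is $t,u>0$, $0<v<1$, and
\begin{equation}
\frac1z=1+t+u+\eta,\qquad \rho=z\,tu\,(1-v),\qquad
\frac{z_1}{z_2}=\frac{1+t}{1+u}\,.
\label{kin}
\end{equation}
In $4-2\epsilon$ dimensions, with bare coupling $a_0$, the contribution to the
unpolarized moments, divided by the Born term, is
\begin{equation}
2a_0C_F\,\frac{e^{\gamma_E\epsilon}}{\Gamma(1-\epsilon)}
\int\dd t\,\dd u\;\theta(\rho)\,\rho^{-\epsilon}\,z^2\,z_1^{N_1}z_2^{N_2}\;U .
\label{ps}
\end{equation}
At $\epsilon=0$, $U$ is the familiar squared amplitude for two massive vector
bosons,
\begin{equation}
U=\frac tu+\frac ut+\frac{2(1+\eta)}{z\,tu}
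-\eta\left(\frac1{t^2}+\frac1{u^2}\right).
\end{equation}
We denote its polarized counterpart by $T$. Vogelsang and Weber~\cite{VW} used an
off-shell gluon as a regulator for $T$; here we need the full dependence on
$\lambda$.

The double-spin term is the interference of the two $q\bar q$ helicity
configurations. Let $j^\mu=\langle3|\gamma^\mu|4]$ be the current of the leptons
$3$ and $4$. One amplitude is proportional to
\begin{equation}
\mathcal A^\alpha(j)=
\frac1t\,\langle2|\,\sla j\,(\sla q-\sla p_2)\gamma^\alpha|1]
+\frac1u\,\langle2|\gamma^\alpha(\sla p_1-\sla q)\,\sla j\,|1],
\end{equation}
and the complex conjugate of the other is $\mathcal A^\alpha(j^*)$. The gluon
couples to a conserved current, so its polarization sum is $-g_{\alpha\beta}$. By
the Fierz identity the $1/t^2$ and $1/u^2$ terms contain $[11]=0$ and
$\langle22\rangle=0$. There remains
\begin{equation}
\mathcal A(j)\cdot\mathcal A(j^*)
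=\frac2{tu}\,\langle2|\sla j\,\sla q|2\rangle\,[1|\sla q\,\sla j^*|1]
+(j\leftrightarrow j^*)
=\frac{8M^2}{tu}\left(\langle2|3|1]^2+\langle2|4|1]^2\right).
\end{equation}
Up to a fixed phase, $\langle2|i|1]=(M/\sqrt z)\,\ell_i$, where
$\ell_i=|\ell_i|e^{i\varphi_i}$ is the transverse momentum of lepton $i$ written
as a complex number. The double-spin term is thus a constant times
$\mathrm{Re}(\ell_3^2+\ell_4^2)/(z\,tu)$. The gluon mass enters only through the
kinematics.

To project on $\cos2\varphi$ we take $q_T$ along the real axis, so that
$\ell_4=q_T-\ell_3$, and average over the lepton phase space:
\begin{equation}
\big\langle(\ell_3^2+\ell_4^2)\,e^{-2i\varphi_3}\big\rangle
=2\langle|\ell_3|^2\rangle-2q_T\langle\ell_3^*\rangle
+q_T^2\langle\cos2\varphi_3\rangle .
\label{avg}
\end{equation}
Covariance gives $\langle\ell_3\rangle=q_T/2$ and
$\langle|\ell_3|^2\rangle=M^2/6+q_T^2/3$. Let $M_T^2=M^2+q_T^2$ and let $Y$ be the
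lepton rapidity relative to the pair. The normalized measure is
$M^2\,\dd Y\dd\varphi_3/[4\pi(M_T\cosh Y-q_T\cos\varphi_3)^2]$. Exponentiating
the denominator and using $I_2(x)=I_0(x)-2I_1(x)/x$, we find
\begin{equation}
\langle\cos2\varphi_3\rangle=M^2\int_0^\infty\dd x\,x\,K_0(xM_T)\,I_2(xq_T)
=1-\frac{\ln(1+\rho)}{\rho}\,.
\end{equation}
Hence Eq.~(\ref{avg}) equals $\frac13M^2[1+2\rho-3\ln(1+\rho)]$. The overall
constant does not depend on $\lambda$, and it is fixed by $T/U\to1$ for a soft
massless gluon. We obtain
\begin{gather}
T=\frac{2\,[1+\rho\,h(\rho)]}{z\,tu},\qquad h(\rho)=2-\frac{3\ln(1+\rho)}{\rho},
\label{T}\\
U-T=(1-v)\left(\frac tu+\frac ut\right)+\frac{2v}{z}-2(1-v)\,h(\rho).
\label{diff}
\end{gather}

For $\epsilon\ne0$ we shall need only the pole at $t\to0$ with $u$ and $v$ fixed.
The interference of the two graphs has a single factor $1/t$, so its numerator may
be evaluated at $k=(1-z)p_1$. There it is an eikonal factor times the Born term,
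and it cancels in $U-T$.

In the square of the $t$-channel graph the quark spin projector $\Pi$ becomes, to
leading order, $\sla k_T\gamma^\alpha\Pi\gamma_\alpha\sla k_T$. In the unpolarized
case $\Pi=\sla p_1$. For transversity $\Pi=\sla p_1\sla e$, where $e$ is the spin
vector turned by $90^\circ$ about the beam; this form is free of $\gamma_5$ and
corresponds to the usual $\MSb$ tensor operator. Averaging over the direction of
$k_T$ gives
\begin{equation}
\sla k_T\gamma^\alpha\Pi\gamma_\alpha\sla k_T\;\to\;-2q_T^2\,\Pi\times
\begin{cases}
1-\epsilon,&\Pi=\sla p_1,\\[2pt]
\epsilon^2/(1-\epsilon),&\Pi=\sla p_1\sla e .
\end{cases}
\end{equation}
In the second line a factor $\epsilon$ comes from the contraction over $\alpha$
and a factor $\epsilon/(1-\epsilon)$ from the average. Comparison with
Eq.~(\ref{diff}) fixes the normalization:
\begin{equation}
U-T\;\to\;\frac{1-2\epsilon}{1-\epsilon}\,(1-v)\,\frac ut\qquad(t\to0).
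\label{coll}
\end{equation}

\section{Summation of the leading-$n_f$ terms}
\label{sum}

Put $\beta_0=-\frac23n_f$ and $\bar a=\beta_0a$, so that
$\beta_0a_0/\epsilon=\bar a/(\epsilon+\bar a)$. Each quark loop multiplies the
gluon propagator by
\begin{equation}
\frac{\beta_0a_0}{\epsilon}\,D(\epsilon)\left(\frac{M^2}{-k^2}\right)^{\epsilon},
\qquad
D(\epsilon)=\frac{6e^{\gamma_E\epsilon}\,\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}
{\Gamma(4-2\epsilon)}=1+\tfrac53\epsilon+\dots
\end{equation}
At order $a_0^n$ we set $b=n\epsilon$ and $\delta=b-\epsilon$, and use
\begin{equation}
\frac1{(-k^2)^{1+\delta}}=\frac1{\Gamma(-\delta)\Gamma(1+\delta)}
\int_0^\infty\frac{\dd\lambda^2}{(\lambda^2)^{1+\delta}}\,\frac1{\lambda^2-k^2}\,.
\end{equation}
By Eq.~(\ref{ps}), the polarized minus the unpolarized partonic cross-section is
\begin{equation}
\frac{C_F}{\beta_0}\sum_{n\ge1}\frac1n
\left(\frac{\bar a}{\epsilon+\bar a}\right)^n\mathcal F(\epsilon,n\epsilon),
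\label{bare}
\end{equation}
where
\begin{multline}
\mathcal F(\epsilon,b)=
\frac{-2b\,D(\epsilon)^{b/\epsilon-1}\,e^{\gamma_E\epsilon}}
{\Gamma(1-\epsilon)\Gamma(-\delta)\Gamma(1+\delta)}
\int_0^1\dd v\,v^{-1-\delta}(1-v)^{-\epsilon}\\
\times\int_0^\infty\dd t\,\dd u\,(tu)^{-b}\,z^{2-\epsilon}z_1^{N_1}z_2^{N_2}\,(U-T).
\label{calF}
\end{multline}
This function is analytic at $\epsilon=b=0$. The pole from $v\to0$ is cancelled by
$1/\Gamma(-\delta)$, and the poles from $t\to0$ and $u\to0$ by the factor $b$.
There is no double pole in $b$, because the only denominators are $t$ and $u$ and
the residue in Eq.~(\ref{coll}) vanishes at $u=0$.

At leading order in $1/n_f$, mass factorization simply removes the poles of
Eq.~(\ref{bare}). Its finite part follows from the argument of
Ref.~\cite{PMP}. Expand $\mathcal F$ in powers of $b$. The $b^0$ term sums to
$\mathcal F(\epsilon,0)\ln(1+\bar a/\epsilon)$. For $k\ge1$ the coefficient of
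$b^k$ is multiplied by
\begin{equation}
\epsilon^k\sum_{n\ge1}n^{k-1}\left(\frac{\bar a}{\epsilon+\bar a}\right)^n
=(k-1)!\,\bar a^k+O(\epsilon).
\end{equation}
Thus only $F(b)=\mathcal F(0,b)$ and $f(b)=\mathcal F(-b,0)$ are required. With
$F=\sum F_nb^n$ and $f=\sum f_nb^n$,
\begin{equation}
\boxed{\;\big[\DT C-C\big]_{\text{leading }n_f}
=C_F\sum_{n\ge1}a^n\beta_0^{\,n-1}d_n,\qquad
d_n=(n-1)!\,F_n-\frac{f_n}{n}\;}
\label{main}
\end{equation}

The function $f$ is determined by Eq.~(\ref{coll}). At $t=0$ one has $z_2=1$ and
$z_1=z=1/(1+u)$. The integrals over $t$, $u$ and $v$ give $-1/b$,
$B(2,N_1-\epsilon)$ and $\Gamma(\epsilon)\Gamma(2-\epsilon)$ respectively, where
$B$ is the beta function. Adding the region $u\to0$, we get
\begin{equation}
f(b)=\frac{(1+2b)\,\Gamma(4+2b)}{3\,\Gamma(1+b)\Gamma(1-b)\Gamma(2+b)^2}
\sum_{i=1}^2\frac1{(N_i+b)(N_i+b+1)}\,.
\label{f}
\end{equation}

To calculate $F$, take $-N_i<b<0$ and substitute $u=\chi_1/(1-\chi_1)$,
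$t=\chi_2/(1-\chi_2)$. With $r=(1-v)\chi_1\chi_2$, Eq.~(\ref{kin}) gives
$1+\rho=1/(1-r)$ and $z=(1-\chi_1)(1-\chi_2)/(1-r)$. The triple integral in
Eq.~(\ref{calF}) becomes
\begin{equation}
\int_0^1\dd v\,v^{-1-b}\prod_{i=1}^2\int_0^1\dd\chi_i\,
\chi_i^{-b}(1-\chi_i)^{N_i+b}\;\frac{U-T}{(1-r)^{N+2}}\,,
\end{equation}
which factorizes on expanding in $r$. Let $(x)_m=\Gamma(x+m)/\Gamma(x)$. The
logarithm in $h$ is generated by differentiating $(1-r)^{-N-1}$ with respect to
$N$, so that
\begin{equation}
\frac{h(\rho)}{(1-r)^{N+2}}=\sum_{m\ge0}\frac{(N+2)_m}{(m+1)!}\,c_m\,r^m,\qquad
c_m=2(m+1)-3\sum_{j=0}^m\frac{N+1}{N+1+j}\,.
\label{cm}
\end{equation}
The three terms of Eq.~(\ref{diff}) then give the sums over $m\ge0$ of
\begin{align*}
&\frac{(N+2)_m}{m!}\,B(-b,m+2)\,B(m+2-b,N_2+b)\,B(m-b,N_1+b+2)
+(1\leftrightarrow2),\\
&2\,\frac{(N+1)_m}{m!}\,B(1-b,m+1)\,B(m+1-b,N_1+b)\,B(m+1-b,N_2+b),\\
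&-2\,\frac{(N+2)_m}{(m+1)!}\,c_m\,B(-b,m+2)\,B(m+1-b,N_1+b+1)\,B(m+1-b,N_2+b+1).
\end{align*}
Collecting the gamma functions, we arrive at
\begin{equation}
F(b)=2e^{5b/3}\,\frac{\Gamma(1-b)}{\Gamma(1+b)}\,
\frac{\Gamma(N_1+b)\Gamma(N_2+b)}{\Gamma(N_1+2)\Gamma(N_2+2)}\;\Psi(b),
\label{F}
\end{equation}
with
\begin{multline}
\Psi(b)=\sum_{m\ge0}\frac{(-b)_m\,(N+2)_m}{(N_1+2)_m(N_2+2)_m}
\Bigg\{(m+1)\sum_{i=1}^2(N_i+b)(N_i+b+1)\\
-\frac{2(m-b)}{m+1-b}\left[
b\,\frac{(N+1)(N_1+m+1)(N_2+m+1)}{N+m+1}+(N_1+b)(N_2+b)\,c_m\right]\Bigg\}.
\label{Psi}
\end{multline}
Each part of the summand is $O(m^{-1-N-b})$. This justifies the termwise
integration, and the series continues $F$ to $\mathrm{Re}(N_i+b)>0$.
Equations~(\ref{main}), (\ref{f}) and (\ref{F}) give the coefficients at every
order, with their exact dependence on $N_1$ and $N_2$.

The result simplifies for the mass distribution, $N_1=N_2=N$. Define
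\begin{equation}
E(N)=\sum_{m\ge0}\frac{(1-b)_m}{(m+1-b)\,(N)_{m+1}},\qquad
E'=\frac{\partial E}{\partial N}\,.
\end{equation}
Gauss's theorem sums the first line of Eq.~(\ref{Psi}) to $2N(N+1)$. It also gives
$\sum_m(1-b)_m/(N+1)_{m+1}=1/(N+b)$, whence
$NE(N)=(N+b)E(N+1)+1/(N+b)$ and
\begin{multline}
\frac{\Psi}{2N(N+1)}=1+b^2(N+1)E(N)+\frac{2b(N+b)}{N}\\
+\frac{b(N+b)^2}{N}\Big[2b\,E(N+1)+3(N+1)E'(N+1)\Big].
\label{Phi}
\end{multline}

Two checks are available. At $b=0$ one has $E(N)=\psi'(N)$, and therefore
\begin{equation}
d_1=\frac{8\,[\psi(N+1)+\gamma_E]}{N(N+1)}-\frac{4}{N^2(N+1)^2}+12\,\psi''(N+1).
\label{d1}
\end{equation}
This is the moment of
$4(1-z)[2+\ln z-2\ln(1-z)]-12z\ln^2\!z/(1-z)$, the known NLO difference~\cite{V}.
Secondly, the simple pole of Eq.~(\ref{bare}) gives the difference of the
splitting functions,
\begin{equation}
P_{qq}-\DT P_{qq}=\tfrac12\,aC_F\,f(\bar a)\big|_{N_1=N_2=N}\,,
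\end{equation}
a quantity already known at large $n_f$~\cite{Gracey}. In $z$ space its two-loop
term is $2a^2C_F\beta_0(1-z)(\ln z+\frac{11}3)$, in agreement with Ref.~\cite{V}.
At three loops it gives $\frac13a^3C_Fn_f^2$ for the first moment of
$\DT P_{qq}$, in agreement with Ref.~\cite{BMSS}. The latter check is sensitive to
the $\epsilon^2$ term in Eq.~(\ref{coll}).

As an explicit example, take $N=1$. The standard Euler sums give
$E(1)=\zeta_2+O(b^2)$ and
$E'(1)=-2\zeta_3+\frac74\zeta_4b+(\zeta_2\zeta_3-\frac{13}2\zeta_5)b^2+O(b^3)$,
while Eq.~(\ref{Phi}) reads
\[
\tfrac14\Psi=1+2b+\frac{12b}{1+b}+2b^2(5+b)E(1)+6b(1+b)E'(1).
\]
The NLO, NNLO and N$^3$LO coefficients are then
\begin{align}
d_1&=27-24\zeta_3,\qquad
d_2=\tfrac{943}{36}+22\zeta_2-64\zeta_3+21\zeta_4,\nonumber\\
d_3&=\tfrac{15895}{324}+\tfrac{412}{3}\zeta_2-\tfrac{436}{3}\zeta_3
+112\zeta_4-24\zeta_2\zeta_3-156\zeta_5 .
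\end{align}
For any $N$, the moment of the function $\omega_f$ of Ref.~\cite{NNLO} should equal
its unpolarized counterpart minus $d_2/12$. That function is not printed there,
so we have not made the comparison.

\section{Power corrections in the GSI regime}
\label{power}

To first order in $1/\beta_0$, the Borel sum of Eq.~(\ref{main}) is
\begin{equation}
\frac{\DT C}{C}=1+\frac{C_F}{\beta_0}\left[
\int_0^\infty\frac{\dd b}{b}\,e^{-b/\bar a}\big(F(b)-F(0)\big)
-\int_0^{\bar a}\frac{\dd b}{b}\big(f(b)-f(0)\big)\right].
\label{borel}
\end{equation}
In the renormalon model one restores $\beta_0=11-\frac23n_f$, so that
$e^{-1/\bar a}=\Lambda^2/M^2$, and reads a pole at $b>0$ as a correction of order
$(\Lambda^2/M^2)^b$. This reading is a model, but the following statements about
the poles are exact.

By Eqs.~(\ref{F}) and (\ref{Psi}), the only poles at $b>0$ lie at the integers and
are at most double. In particular there is none at $b=\frac12$, which would signal
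a $1/M$ correction.

Only the terms $m=0,1$ of $\Psi$ survive at $b=1$, and only the first can be
singular there. Since $c_0=h(0)=-1$, its square bracket is
\begin{equation}
b(N_1+1)(N_2+1)-(N_1+b)(N_2+b)=(b-1)(N_1N_2-b),
\label{zero}
\end{equation}
so the double pole cancels. Writing $p=\sum_i(N_i+1)(N_i+2)$, we have
\[
\Psi(1)=p-2(N_1N_2-1)-\frac{p}{N_1+2}-\frac{p}{N_2+2}\,.
\]
Division by $(N_1+1)(N_2+1)$ gives, as $b\to1$,
\begin{equation}
F(b)\simeq\frac{2e^{5/3}\,\kappa}{1-b},\qquad
\kappa=\frac1{N_1+1}+\frac1{N_2+1}+\frac{(N_1-N_2)^2}{(N_1+2)(N_2+2)}\,.
\label{kappa}
\end{equation}

The value $\kappa=2/(N+1)$ for the mass distribution can be checked without the
series. At fixed $z<1$, the terms in $z\int\dd t\,(U-T)$ that contain $\ln\eta$
come from the simple poles at $t=0$ and $u=0$. By Eq.~(\ref{T}) they are
$-2[1-z+z\eta+O(\eta^2)]\ln\eta$. The coefficient of $-\eta\ln\eta$ is $2z$, whose
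moment is indeed $2/(N+1)$.

At large $N_1$ and $N_2$ the $m=0$ term dominates, and
\begin{equation}
F(b)\simeq2e^{5b/3}\,\frac{\Gamma(1-b)}{\Gamma(1+b)}\,(N_1N_2)^b
\left[\frac1{N_1^2}+\frac1{N_2^2}-\frac{2b}{N_1N_2}\right].
\label{largeN}
\end{equation}
For either cross-section alone, the same integrals applied to the eikonal term
$2/(z\,tu)$ replace the square bracket by $2/b$. Then $\kappa$ is replaced by
$2N_1N_2$, which is the growth found in Ref.~\cite{BB}. Every renormalon of the
ratio is thus suppressed by at least two powers of $N$ relative to that of the
cross-sections. For the mass distribution the leading one is suppressed by three.

The ambiguity of Eq.~(\ref{borel}) from $b=1$, defined as $|\mathrm{Im}|/\pi$, is
\begin{equation}
\frac{\delta A_{TT}}{A_{TT}}=\frac{2C_F}{\beta_0}\,e^{5/3}\,\kappa\,
\frac{\Lambda^2}{M^2}\,.
\end{equation}
For $n_f=3$, $\Lambda=0.25$~GeV and $M=3$~GeV this equals $0.011\,\kappa$. At
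$N_1=N_2=5$ it is $0.4\%$, whereas the leading large-$N$ term for either
cross-section is about $50\%$.

The cancellation in Eq.~(\ref{zero}) depends on how the azimuth is defined. If
$\theta$ and $\varphi$ are the angles in the Collins--Soper frame~\cite{CS}, and
$q_T$ is real, then
\[
\ell_{3,4}=\tfrac12q_T\pm\tfrac14\sin\theta
\left[(M_T+M)e^{i\varphi}+(M_T-M)e^{-i\varphi}\right].
\]
The projection now gives $1+\rho h=\frac14(1+\sqrt{1+\rho})^2$, so $c_0=\frac12$.
The rest of the calculation is unchanged, and $F$ acquires the double pole
$6e^{5/3}/(1-b)^2$. This signals a correction of order
$(\Lambda^2/M^2)\ln(M^2/\Lambda^2)$ which does not decrease with $N$. By this
criterion the collision-frame azimuth is the better choice at low masses.

\section{Threshold behaviour in full QCD}
\label{thr}

We now derive Eq.~(\ref{nlp}) for all colour and flavour structures. The idea is
that the polarized and unpolarized cross-sections differ only at second order in
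the spin-dependent part of the amplitude. It is a relative of the Burnett--Kroll
theorem~\cite{BK} for the emission of one soft photon by unpolarized particles. A
similar suppression by $(1-x)^2$ has been observed for the helicity-flip splitting
functions through three loops~\cite{MVV}.

Besides collinear factorization, we use the all-order threshold expansion of the
dimensionally regulated amplitude $q\bar q\to\gamma^*X$, in the form given in
Eqs.~(2.8) and (3.11) of Ref.~\cite{BBJV}. Let the momenta of the $n$ partons in
$X$ be of order $\omega M$, with $\omega\to0$. The amplitude is then a sum of
convolutions of hard, collinear and soft factors, ordered in powers of
$\omega^{1/2}$ and integrated over phase space term by term. The leading term is
the Born vertex $\Gamma_0$ times a factor $S_X$ which does not act on the incoming
spins: the quark form factor times a matrix element of Wilson lines.

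Odd powers of $\omega^{1/2}$ do not occur in the $q\bar q$ channel. They could
come only from soft quark fields or from the transverse components of collinear
loop momenta. The former occur in pairs. Integrands odd in the latter give zero,
since the collinear factors depend on no external transverse momentum. Up to
powers of $\omega^{-\epsilon}$, the amplitude is therefore
\begin{equation}
\Gamma_X=S_X\Gamma_0+R_X,\qquad S_X=O(\omega^{-n}),\quad R_X=O(\omega^{1-n}).
\label{soft}
\end{equation}

Next we write both cross-sections as Hermitian forms in $\Gamma_X$. Let
$\gamma^i$ be Hermitian Dirac matrices for the $\nu=2-2\epsilon$ transverse
directions, with $\{\gamma^i,\gamma^j\}=2\delta^{ij}$ and $\tr1=1$. They act on
the spin space of each incoming parton, and a transverse polarization is
represented by $e^i\gamma^i$. We reach the rest frame of the pair by a
longitudinal boost followed by a transverse one, and label the photon polarization
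there by $I=(i,z)$. For given $X$ and given colours the amplitude is a set of spin
matrices $\Gamma^I$, and $\Gamma_0^I=(\gamma^i,0)$. Integrating over the leptons
and dividing by the Born term, one finds for unpolarized partons the form
\begin{equation}
(\Gamma',\Gamma)_U=\frac1\nu\,\tr\big(\Gamma^I\Gamma'^{I\dagger}\big).
\end{equation}

The $\cos2\varphi$ term is isolated by contracting the two spin indices with
$n^an^b-\delta^{ab}/\nu$, where $n^a$ is the transverse direction of the lepton in
the collision frame. This is a variant of the projector of Ref.~\cite{MSV}. With
$\hat l$ the lepton direction in the rest frame, it gives
\begin{equation}
L^{IJ}_{ab}(q_T)\,\tr\big(\gamma^a\Gamma^I\gamma^b\Gamma^{J\dagger}\big),\qquad
L^{IJ}_{ab}=\Big\langle\big(\delta^{IJ}-\hat l^I\hat l^J\big)
\big(n^an^b-\delta^{ab}/\nu\big)\Big\rangle .
\end{equation}
The tensor $L$ is analytic in $q_T$. Indeed, if one integrates over the lepton
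direction before the transverse boost, $n^a$ does not depend on $q_T$, while
$\hat l$ and the Jacobian are analytic. It is also even, because reversing both
$q_T$ and $\hat l$ reverses $n^a$. Hence $L(q_T)=L(0)+O(\omega^2)$. Rotational
invariance fixes $L(0)$ up to a factor, and after division by the Born term the
corresponding form is
\begin{equation}
(\Gamma',\Gamma)_T=
\frac{Q^{ij}_{ab}\,\tr\big(\gamma^a\Gamma^i\gamma^b\Gamma'^{j\dagger}\big)}
{(\nu+2)(\nu-1)},\qquad
Q^{ij}_{ab}=\frac{\delta^i_a\delta^j_b+\delta^i_b\delta^j_a}{2}
-\frac{\delta^{ij}\delta_{ab}}{\nu}\,.
\end{equation}

From $\gamma^j\gamma^j=\nu$ and $\gamma^a\gamma^i\gamma^a=(2-\nu)\gamma^i$ we get
\begin{equation}
Q^{ij}_{ab}\,\gamma^b\gamma^j\gamma^a=\frac{(\nu+2)(\nu-1)}{\nu}\,\gamma^i .
\end{equation}
It follows that $(\Gamma_0,\Gamma)_T=(\Gamma_0,\Gamma)_U$ for \emph{every}
$\Gamma$, in any dimension. When Eq.~(\ref{soft}) is inserted, both the $|S_X|^2$
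term and the interference terms therefore cancel in the difference:
\begin{equation}
(\Gamma_X,\Gamma_X)_U-(\Gamma_X,\Gamma_X)_T=(R_X,R_X)_U-(R_X,R_X)_T .
\label{null}
\end{equation}
No knowledge of $R_X$ is needed beyond its order.

The $n$-parton phase space scales as $\omega^{2n-1}\dd\omega$, and the weight
$z_1^{N_1}z_2^{N_2}$ restricts $\omega$ to $O(1/N)$. Both Eq.~(\ref{null}) and the
correction to $L(0)$ thus contribute to the moments as $\int^{1/N}\omega\,\dd\omega$.
The partonic cross-sections before mass factorization obey
\begin{equation}
\DT\hat\sigma_{q\bar q}-\hat\sigma_{q\bar q}=O(N^{-2}).
\label{barediff}
\end{equation}
Here and below the estimates hold, up to powers of $\ln N$, for each coefficient
of the expansion in $a$ and $\epsilon$.

It remains to remove the collinear poles, using
\[
\hat\sigma_{q\bar q}=\sum_{i,j}Z_{iq}(N_1)\,Z_{j\bar q}(N_2)\,C_{ij}(N_1,N_2).
\]
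As is well known, only the diagonal splittings and the Born channels survive at
leading power. An off-diagonal $Z$ is therefore $O(N^{-1})$, and so is $C_{ij}$ for
a channel absent at LO. Every term with $(i,j)\ne(q,\bar q)$ contains at least two
such factors, and the same is true for transversity. Taking the logarithm of the
remaining term, Eq.~(\ref{barediff}) becomes
\begin{equation}
\sum_{i=1}^2\ln\frac{\DT Z_{qq}(N_i)}{Z_{qq}(N_i)}+\ln\frac{\DT C}{C}=O(N^{-2}).
\end{equation}
In the $\MSb$ scheme the sum contains only negative powers of $\epsilon$, and the
last term contains none. Each is thus $O(N^{-2})$ separately. This establishes
Eq.~(\ref{nlp}), together with the same estimate for $\DT P_{qq}-P_{qq}$.
Equations~(\ref{d1}) and (\ref{largeN}) show that the power $N^{-2}$ cannot be
improved.

For the mass distribution the result reads
\begin{equation}
\DT C(z)=C(z)+O\big((1-z)\ln^k(1-z)\big).
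\end{equation}
In addition to $\delta(1-z)$ and the plus distributions, all the terms
$a^n\ln^k(1-z)$, down to the constant $k=0$, are common to the two functions. At
N$^3$LO these are the six terms $k=0,\dots,5$, which can now be taken from the
unpolarized calculation of Ref.~\cite{DDM}. Likewise, any resummation of
next-to-leading-power logarithms in the unpolarized $q\bar q$ channel applies
unchanged to transversity.

\section{Conclusions}

In the annihilation channel, the QCD corrections to the moment asymmetry of
Eq.~(\ref{att}) cancel at every order up to terms of order $N^{-2}\ln^kN$. The
leading-$n_f$ part of the remainder is given exactly by Eq.~(\ref{main}). For the
mass distribution its first renormalon falls as $1/(N+1)$, while that of each
cross-section grows as $N^2$. The stability seen at NLO in Ref.~\cite{Guzzi} thus
has an all-order origin.

These results do not amount to a complete N$^3$LO calculation. Apart from the
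$e_q^2n_f^2$ part, the terms of order $N^{-2}$ and beyond are still unknown. The
cancellation also concerns moments: at fixed $M$, $s$ and $y$ the common
coefficient function must still be convoluted with densities of different shapes.
Finally, we have treated only the continuum, since the point-like coupling used in
Ref.~\cite{Guzzi} for the $J/\psi$ does not describe its production beyond LO.

\end{document}
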